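\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tc}{\theta_c}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title[Symmetry Breaking of Conical Shocks]
{Symmetry Breaking of Attached Shock-Fronts in Steady Supersonic Potential Flow past a Circular Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 35B32, 35B06, 76H05, 76K05, 76L05}

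\begin{abstract}
A uniform supersonic stream parallel to the axis of a circular cone is classically described by one of two axisymmetric conical flows, with a weak or a strong attached shock. We prove that, for steady potential flow of a polytropic gas, this list is incomplete. Every sufficiently blunt circular cone admits, at all sufficiently large Mach numbers, a conical flow that is not axisymmetric. It has a single smooth attached shock, satisfies the entropy condition, and is smooth and subsonic between the shock and the cone.

We also locate the onset of asymmetry. Let $\frac\pi2-\delta$ be the half-angle of the cone, and let $\ep$ be the ratio of the incoming density to the stagnation density. In the hypersonic limit, non-axisymmetric thin shock layers exist for $\delta/\sqrt\ep>\frac32$ and do not exist for $\delta/\sqrt\ep<\frac32$, and their limiting shape is explicit. Moreover, non-axisymmetric flows bifurcate from the Taylor--Maccoll family at every Mach number above an explicit value, which is less than $1.86$ for air. The proofs combine an exact formula for the first azimuthal mode, gradient estimates that are independent of the thickness of the shock layer, and a degree count.
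\end{abstract}
\maketitle

\section{Introduction}

We ask whether a steady conical flow past a circular cone at zero incidence has to be axisymmetric. The flow is isentropic and irrotational, with velocity $u=D\Phi$ and density $\rho$. It obeys the conservation of mass
\begin{equation}\label{mass}
\dv(\rho\,D\Phi)=0
\end{equation}
and Bernoulli's law $\frac12q^2+\frac{c^2}{\gamma-1}=\mathrm{const}$. Here $q=|u|$, $\gamma>1$, and the square of the sound speed $c$ is proportional to $\rho^{\gamma-1}$.

We choose units in which the incoming velocity is $e=(1,0,0)$ and the stagnation density is $1$. If $M_\infty>1$ is the incoming Mach number, then the incoming density is
\begin{equation}\label{eps}
\ep:=\Big(1+\frac{\gamma-1}2M_\infty^2\Big)^{-\frac1{\gamma-1}},
\end{equation}
and
\begin{equation}\label{rho}
\rho^{\gamma-1}=1-(1-\ep^{\gamma-1})q^2,\qquad
c^2=\frac{(\gamma-1)\rho^{\gamma-1}}{2(1-\ep^{\gamma-1})},\qquad
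\frac{\mathrm d\rho}{\mathrm d(q^2)}=-\frac{\rho}{2c^2}.
\end{equation}
The hypersonic limit is $\ep\to0$. A flow is \emph{conical} if $u$ is constant on each ray from the vertex.

Conical flows past a circular cone were found by Busemann \cite{Bu} and Taylor--Maccoll \cite{TM}. Their analysis gives two solutions for each cone below the detachment angle, one with a weak shock and one with a strong shock (see Courant--Friedrichs \cite[Chapter VI]{CoF}, and Li--Qu--Su--Yuan \cite{LQSY} for a recent existence proof). Axial symmetry is an ansatz in these constructions, motivated by the rotational invariance of the data.

The later theory is largely concerned with perturbations of these two flows. For the weak shock, see Lien--Liu \cite{LL}, S.~Chen \cite{Ch}, Chen--Xin--Yin \cite{CXY}, Li--Witt--Yin \cite{LWY}, and Chen--Kuang--Zhang \cite{CKZ}. The works closest to ours concern the strong transonic shock in potential flow at large Mach number. Chen--Fang \cite{CF} proved its conditional stability under axisymmetric perturbations, using the smallness of the downstream velocity, and Xu--Yin \cite{XY1} treated perturbations without symmetry. For the full Euler system, see the instability result of Xu--Yin \cite{XY2}. These theorems are local near an axisymmetric flow, and they do not decide whether other conical flows exist. Asymmetric flows past circular cones are known from computations at high incidence \cite{KWL,PS}, where they are produced by separated vortices. To our knowledge, the symmetry question for attached inviscid flow at zero incidence has remained open.

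We answer it in the negative for potential flow. If the half-angle $\frac\pi2-\delta$ of the cone is close to $\frac\pi2$, then a non-axisymmetric conical flow exists for all large $M_\infty$. Its rotations about the axis form a circle of distinct piecewise smooth entropy solutions with the same data. We also prove that asymmetric flows, which exert a side force on the cone, occur at every Mach number above an explicit $M_*(\gamma)$.

The mechanism is simplest when $\delta\to0$ and $\delta/\sqrt\ep\to\lambda$. We show that the angular distance between the cone and the shock, divided by $\delta$, then converges along subsequences to a $2\pi$-periodic function $X$ of the azimuth $\ph$ satisfying
\begin{equation}\label{ode}
(XX')'=2X(1-X)-\lambda^{-2}.
\end{equation}
The constant solutions $\frac12(1\pm\sqrt{1-2\lambda^{-2}})$ correspond to the strong and weak shocks. They merge at the detachment value $\lambda=\sqrt2$. At $\lambda=\frac32$, the family
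\begin{equation}\label{shape}
X=\frac23+\sqrt{\frac49-\frac1{\lambda^2}}\,\cos\ph
\end{equation}
branches off the strong shock.

The passage to \eqref{ode} is a singular limit, and for a fixed cone the parameter $\lambda$ tends to infinity with $M_\infty$. We therefore work with the full free boundary problem. A change of variables that mixes the polar angle with the potential turns it into an oblique boundary value problem on a fixed annulus. A Bernstein argument, which uses the geometry of the shock polar, bounds the gradient independently of the thickness of the shock layer. The problem then has a degree, and this degree is zero. On the other hand, each axisymmetric solution has index $+1$ beyond the threshold $\frac32$, so further solutions must exist. A loss of radial symmetry on an upper solution branch is familiar from semilinear equations in annuli; see Lin \cite{Lin}.

Section 2 collects the properties of axisymmetric flows that we need. Section 3 formulates the problem and states the main theorem (Theorem \ref{main}) and the bifurcation theorem (Theorem \ref{bif}). Section 4 treats the linearized problem, and Section 5 contains the a priori estimates. The two parts of the main theorem are proved in Sections 6--7, and Theorem \ref{bif} is proved in Section 8. The degree formula is derived in the Appendix.

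\section{Axisymmetric Conical Flows past Circular Cones}

Let $(r,\theta,\ph)$ be spherical coordinates with polar axis $e$ and unit vectors $e_r,e_\theta,e_\ph$, where $\ph\in\T=\R/2\pi\mathbb Z$. From now on $\nabla$, $\dv$, and $\nabla^2$ refer to the unit sphere. For a conical flow, $\Phi=rf(\theta,\ph)$, so that $u=fe_r+\nabla f$ and $q^2=f^2+|\nabla f|^2$. The incoming flow is $f=\cos\theta$. Equation \eqref{mass} becomes
\begin{equation}\label{pde}
\dv(\rho\nabla f)+2\rho f=0,
\end{equation}
or equivalently
\begin{equation}\label{nondiv}
a:A=0,\qquad a:=I-\frac{\nabla f\otimes\nabla f}{c^2},\qquad A:=\nabla^2f+fI.
\end{equation}
It is elliptic where $|\nabla f|<c$.

For $f=f(\theta)$, set
\[
v:=f\sin\theta+f'\cos\theta,\qquad N:=1-\frac{f'^2}{c^2},\qquad g:=-\frac{ff'}{c^2}.
\]
Thus $v$ is the velocity component normal to the axis. Equation \eqref{nondiv} gives
\begin{equation}\label{TMeq}
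f''+f=-\frac{v}{N\sin\theta},\qquad v'=-\frac{v\cot\theta}{N}.
\end{equation}

On a shock $\theta=\beta$, the Rankine--Hugoniot conditions are $f=\cos\beta$ and $\rho f'=-\ep\sin\beta$. For fixed $f$, the mass flux $\rho|f'|$ increases with $|f'|$ while $|f'|<c$, and decreases afterwards. Let $\mu:=\arcsin(1/M_\infty)$ be the Mach angle. For $\beta\in(\mu,\frac\pi2]$, there is therefore exactly one downstream state that satisfies the entropy condition $\rho>\ep$. It depends analytically on $\beta$, has $N>0$, and is given by
\begin{equation}\label{data}
f(\beta)=\cos\beta,\qquad f'(\beta)=-t\sin\beta,\qquad v(\beta)=(1-t)\sin\beta\cos\beta,
\end{equation}
where $t=t(\beta)=\ep/\rho\in(0,1)$.

\begin{lemma}\label{TM}
For $\beta\in(\mu,\frac\pi2)$, the solution of \eqref{TMeq}--\eqref{data} exists for decreasing $\theta$ up to the first zero $\tc=\tc(\beta)>0$ of $f'$. The function $\tc(\beta)$ is analytic, and $f''(\tc)=-2f(\tc)$. On $[\tc,\beta]$,
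\[
f\ge\cos\beta,\quad v>0,\quad f''<0,\quad -\sin\theta<f'\le0,\quad c\ge c(\beta),\quad N\ge N(\beta).
\]
\end{lemma}

\begin{proof}
As long as $f'<0$ and $N>0$, we have $f\ge\cos\beta$, and \eqref{TMeq} gives $v>0$, $f''<0$, and $(q^2)'=2f'(f''+f)>0$. Hence $|f'|$ and $q$ decrease, and $c$ and $N$ increase, as $\theta$ decreases. In particular $q<1$. Since $N\le1$, we also have $(v\sin\theta)'\le0$, so $\sin\theta\ge v(\beta)\sin\beta$. The solution can thus be continued until $f'$ vanishes, at some $\tc>0$. There $N=1$ and $v=f\sin\tc$, so $f''=-2f\ne0$, and the implicit function theorem applies. Finally, $f'=v\cos\theta-(u\cdot e)\sin\theta>-\sin\theta$.
\end{proof}

We call this solution the \emph{Taylor--Maccoll flow} with shock angle $\beta$. Behind the normal shock $\beta=\frac\pi2$, the flow is uniform with speed $t_1:=t(\frac\pi2)$. Let $M_1<1$ be its Mach number.

\begin{lemma}\label{Mstar}
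There is a number $M_*=M_*(\gamma)$ such that
\begin{equation}\label{cond}
4(1-t_1)(1-M_1^2)>2+t_1
\end{equation}
if and only if $M_\infty>M_*$. In that case $\mu<\frac\pi4$.
\end{lemma}

\begin{proof}
The function $M(1+\frac{\gamma-1}2M^2)^{-\frac{\gamma+1}{2(\gamma-1)}}$ takes the same value at $M_1$ and $M_\infty$, and
\[
t_1^{\gamma-1}=\frac{2+(\gamma-1)M_1^2}{2+(\gamma-1)M_\infty^2}.
\]
Hence $M_1$ and $t_1$ decrease from $1$ to $0$ as $M_\infty$ increases from $1$ to $\infty$. This proves the first assertion. If \eqref{cond} holds, then $t_1<\frac25$, and Bernoulli's law gives
\[
M_\infty^2=\frac{2(t_1^{1-\gamma}-1)}{(\gamma-1)(1-t_1^2)}\ge\frac{2\ln(1/t_1)}{1-t_1^2}>2.\qedhere
\]
\end{proof}

For $\gamma=\frac75$, evaluation of \eqref{cond} gives $1.85<M_*<1.86$.

\section{Symmetry Problem and Main Theorem}

\subsection{Formulation of the problem}
The solid cone is $\{\theta\le\tc\}$, where
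\[
\tc=\frac\pi2-\delta\in\Big(0,\frac\pi2\Big).
\]

\medskip
\textbf{Problem I: Free boundary problem.} Find a smooth curve $S=\{\theta=s(\ph)\}$ with $\tc<s<\pi$, and a smooth solution $f$ of \eqref{pde} on the closure of $\Omega=\{\tc<\theta<s(\ph)\}$, such that $|\nabla f|<c$ on $\overline\Omega$ and
\begin{align}
&f_\theta=0&&\text{on }\theta=\tc,\label{slip}\\
&f=\cos\theta,\qquad\rho f_\nu=\ep\,\partial_\nu\cos\theta,\qquad\rho>\ep&&\text{on }S.\label{RH}
\end{align}

\medskip
Here $\nu$ is the unit normal to $S$ that points out of $\Omega$, and $\tau$ will denote a unit tangent. Extended by $\cos\theta$ for $\theta>s$, such an $f$ gives an entropy solution of \eqref{mass} in the whole exterior of the cone. We write
\[
h:=s-\tc,\qquad z:=\theta-\tc,\qquad\psi:=\cos\theta-f.
\]

Suppose that $\psi=0$ on $S$ and $\psi_\theta<0$ on $\overline\Omega$. To fix the free boundary, set
\[
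H:=z+\psi,\qquad y:=\frac{z}{z+\psi}.
\]
Since $y_\theta=(\psi-z\psi_\theta)/H^2>0$, we may regard $H$ as a function of $(y,\ph)\in\mathcal D:=[0,1]\times\T$. Conversely, a function $H>0$ with $H+yH_y>0$ determines $(f,s)$ by
\begin{equation}\label{change}
\theta=\tc+yH,\qquad\psi=(1-y)H,\qquad h=H(1,\cdot).
\end{equation}
With $\Lambda:=1-y-y\psi_\theta>0$, differentiation of \eqref{change} gives
\begin{equation}\label{DH}
H+yH_y=\frac H\Lambda,\qquad H_y=\frac{(1+\psi_\theta)H}{\Lambda},\qquad H_\ph=\frac{\psi_\ph}\Lambda.
\end{equation}

On $S$ we have $u-e=d\,\nu$ with $d:=|\nabla\psi|>0$. Hence the second condition in \eqref{RH} is equivalent to the equation of the shock polar,
\[
G(u):=(\rho u-\ep e)\cdot(u-e)=0.
\]
It implies $d=(1-\ep/\rho)|\partial_\nu\cos\theta|$, so the entropy condition holds automatically.

Let $\cX$ and $\cY$ be the subspaces of functions even in $\ph$ in $C^{2,1/2}(\mathcal D)$ and in $C^{0,1/2}(\mathcal D)\times(C^{1,1/2}(\T))^2$, respectively. On the open set of $(H,\tc)\in\cX\times(0,\frac\pi2)$ for which $H>0$, $H+yH_y>0$, $s<\pi$, $\psi_\theta<0$, and $|\nabla f|<c$, define the smooth $\cY$-valued map
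\[
\cF(H,\tc):=\big(-\dv(\rho\nabla f)-2\rho f,\ \ f_\theta|_{y=0},\ \ G(u)|_{y=1}\big).
\]

\medskip
\textbf{Problem II: Fixed boundary problem.} Find $H$ such that $\cF(H,\tc)=0$.

\medskip
This is a quasilinear elliptic equation with oblique boundary conditions (see Section 4.1). Its solutions are therefore smooth, and they solve Problem I.

\subsection{Main theorem}
Let $\kappa=\kappa(\gamma)>0$ be the small constant fixed in Section 5. We call a solution of Problem I \emph{thin} if
\begin{equation}\label{thin}
\delta,\ \ep,\ \max h,\ \max|\nabla f|\ \le\ \kappa.
\end{equation}
Thin solutions are subsonic behind the shock.

\begin{theorem}[Main theorem]\label{main}
Let $\gamma>1$.

{\rm(i)} For each $\lambda_0>\frac32$, there is $\delta_0=\delta_0(\gamma,\lambda_0)>0$ such that, whenever
\begin{equation}\label{window}
\lambda_0\sqrt\ep\le\delta\le\delta_0,
\end{equation}
Problem {\rm I} has a thin solution for which $s$ is not constant. In particular, each fixed cone with $0<\delta\le\delta_0$ admits a non-axisymmetric conical flow for all sufficiently large $M_\infty$.

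{\rm(ii)} Let $(f_i,s_i)$ be non-axisymmetric thin solutions with $\delta_i\to0$ and $\delta_i/\sqrt{\ep_i}\to\lambda<\infty$. Then $\lambda\ge\frac32$ and, after suitable rotations about the axis,
\[
\frac{h_i(\ph)}{\delta_i}\longrightarrow\frac23+\sqrt{\frac49-\frac1{\lambda^2}}\,\cos\ph\qquad\text{uniformly on }\T.
\]
\end{theorem}

Symmetry breaking is not confined to large Mach numbers.

\begin{theorem}\label{bif}
Let $\gamma>1$ and $M_\infty>M_*(\gamma)$. Then there are $\beta_*\in(\frac\pi4,\frac\pi2)$ and $\alpha_0>0$ with the following property. For each $0<|\alpha|<\alpha_0$, there are a circular cone of half-angle $\tc^\alpha$ and a solution $(f^\alpha,s^\alpha)$ of Problem {\rm I} for this cone such that
\[
\frac1\pi\int_\T f^\alpha(\tc^\alpha,\ph)\cos\ph\dd\ph=\alpha.
\]
The function $s^\alpha$ is not constant, and the pressure on each cross-section of the cone has a nonzero lateral resultant. As $\alpha\to0$, $(H^\alpha,\tc^\alpha)$ converges in $\cX\times\R$ to the Taylor--Maccoll flow with shock angle $\beta_*$.
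\end{theorem}

\begin{remark}
Part (ii) of Theorem \ref{main} shows that the constant $\frac32$ in part (i) is optimal for thin solutions. We do not claim that $M_*$ is optimal.
\end{remark}

\begin{remark}
The results concern the potential flow model. For the full Euler system, an asymmetric shock generates vorticity, and our proofs do not apply. We make no assertion about the dynamical stability of the new flows.
\end{remark}

\section{The Linearized Problem}

\subsection{Linearization at a solution}
Let $\cF(H,\tc)=0$. By \eqref{change}, a variation $(\eta,\dot\theta_c)$ of $(H,\tc)$ changes $f$, at a fixed point of the sphere, by
\begin{equation}\label{good}
w=-\Lambda\eta+\psi_\theta\dot\theta_c.
\end{equation}
It moves the shock by $\dot s=w/\psi_\theta$. On $S$, \eqref{rho} and \eqref{RH} give
\begin{equation}\label{Gu}
G_u=\rho d\Big(\nu-\frac{f_\nu}{c^2}u\Big)+(\rho-\ep)(fe_r+f_\tau\tau),
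\end{equation}
so that $G_u\cdot\nu=\rho d(1-f_\nu^2/c^2)>0$. The principal parts of the three components of $\cF_H\eta$ are $\rho\Lambda\,a:\nabla^2\eta$, $-\Lambda\eta_\theta$, and $-\Lambda G_u\cdot\nabla\eta$. Thus the equation is elliptic and both boundary operators are oblique.

Let $E:\cX\to\cY$ be the compact injection $E\eta=(\eta,0,0)$.

\begin{lemma}\label{fred}
For each compact set of zeros of $\cF$, there is $K>0$ such that $\cF_H-kE$ is an isomorphism on this set for all $k\ge K$. In particular, $\cF_H$ is Fredholm of index zero at each zero.
\end{lemma}

\begin{proof}
Choose the signs of the boundary operators so that their directions point outward. For large $B$, both are positive on the function $\cosh B(y-\frac12)$. After division of $\eta$ by this function, the zero-order coefficients have, for large $k$, the signs required for unique solvability in \cite[Theorem 6.31]{GT}. Uniqueness shows that even data give even solutions.
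\end{proof}

Now let the solution be a Taylor--Maccoll flow. Then
\begin{equation}\label{lin}
\cF'(\eta,\dot\theta_c)=\big(-\cL w,\ \ (w_\theta+f''\dot\theta_c)|_{\theta=\tc},\ \ \rho d\,\cB w\big),
\end{equation}
where
\begin{align}
\cL w&=\frac{\big(\rho\sin\theta\,(Nw_\theta+gw)\big)_\theta}{\sin\theta}
+\frac{\rho\,w_{\ph\ph}}{\sin^2\theta}
+2\rho\Big(\Big(1-\frac{f^2}{c^2}\Big)w+gw_\theta\Big),\label{L}\\
\cB w&=\big(Nw_\theta+gw+2\cot\beta\,w\big)\big|_{\theta=\beta}.\label{B}
\end{align}
To verify \eqref{B}, note that $\dot s=-w/d$ and $\partial_\theta u=(f''+f)e_\theta$. By \eqref{Gu} and \eqref{TMeq}, the variation of $G$ is
\[
\rho d\,(Nw_\theta+gw)+(\rho-\ep)fw+\frac{\rho v}{\sin\beta}\,w.
\]
Since $d=(1-t)\sin\beta$, each of the last two terms equals $\rho d\cot\beta\,w$ by \eqref{data}.

\subsection{The azimuthal modes}
For $m=0,1,\dots$, let $w_m(\theta)$ be defined by
\[
\cL(w_m\cos m\ph)=0,\qquad w_m(\tc)=1,\qquad w_m'(\tc)=0.
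\]
Set $D_m(\beta):=\cB w_m$, which is analytic in $\beta$. With $j_m:=\rho\sin\theta\,(Nw_m'+gw_m)$, the equation reads
\begin{equation}\label{system}
\begin{aligned}
w_m'&=\frac{j_m}{\rho N\sin\theta}-\frac gN\,w_m,\\
j_m'&=\rho\sin\theta\Big(\frac{m^2}{\sin^2\theta}-2+\frac{2f^2}{c^2N}\Big)w_m-\frac{2g}N\,j_m,
\end{aligned}
\end{equation}
with $(w_m,j_m)(\tc)=(1,0)$.

\begin{lemma}\label{pos}
If $m^2\ge2\sin^2\beta$, then $w_m>0$ on $[\tc,\beta]$ and $D_m(\beta)>0$. This applies to all $m\ge2$, and to $m=1$ when $\beta\le\frac\pi4$.
\end{lemma}

\begin{proof}
The off-diagonal coefficients of \eqref{system} are nonnegative. Hence $w_m>0$ and $j_m\ge0$, and $D_m=j_m(\beta)/(\rho\sin\beta)+2\cot\beta\,w_m(\beta)>0$.
\end{proof}

\begin{proposition}\label{neg}
If $M_\infty>M_*$, then $D_1(\beta)<0$ for $\beta$ close to $\frac\pi2$.
\end{proposition}

\begin{proof}
\emph{Step 1: An exact formula.} Expanding \eqref{L} with the help of \eqref{TMeq}, we find that $w_1$ solves
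\begin{equation}\label{m1}
(Nw')'+(\cot\theta+2g)w'+\Big(b-\frac1{\sin^2\theta}\Big)w=0,
\end{equation}
where
\[
b=1+N+\frac{(\gamma-1)ff'^2v}{c^4N\sin\theta}.
\]
Equation \eqref{pde} is invariant under all rotations of the sphere, so $f'$ also solves \eqref{m1}. The Wronskian $W=N(f''w_1-f'w_1')$ satisfies
\[
W'=-\frac{\cot\theta+2g}NW,\qquad W(\tc)=-2f(\tc)=-\frac{2v(\tc)}{\sin\tc}.
\]
By the equation for $v$ in \eqref{TMeq},
\[
W(\beta)=-\frac{2v(\beta)}{\sin\tc}\exp\Big(-\int_{\tc}^\beta\frac{2g}N\dd\theta\Big).
\]
Next, $Nf''+gf'=-f-v/\sin\theta$, so \eqref{data} gives $\cB f'=-(2+t)\cos\beta$. Inserting these values into the identity $w_1\cB f'-f'\cB w_1=W$ at $\theta=\beta$, we obtain
\begin{equation}\label{exact}
t\tan\beta\,\sin\tc\,D_1=(2+t)\sin\tc\,w_1(\beta)-2(1-t)\sin\beta\,\exp\Big(-\int_{\tc}^\beta\frac{2g}N\dd\theta\Big).
\end{equation}

\emph{Step 2: The limit $\beta\to\frac\pi2$.} By continuous dependence on the data, $f$ converges to $t_1\cos\theta$, with its derivatives, locally uniformly on $(0,\frac\pi2]$. In particular $\tc\to0$. By Lemma \ref{TM}, $N$ and $c$ stay bounded below, and
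\[
N=1+O(\theta^2),\qquad g=O(\theta),\qquad b=O(1)
\]
uniformly on $[\tc,\beta]$. By dominated convergence,
\[
\int_{\tc}^\beta\frac{2g}N\dd\theta\longrightarrow\int_0^{\pi/2}\frac{2M_1^2\sin\theta\cos\theta}{1-M_1^2\sin^2\theta}\dd\theta=-\ln(1-M_1^2).
\]

To find $w_1(\beta)$, put $Z_\pm=w_1\pm\theta Nw_1'$. Then \eqref{m1} becomes
\[
\theta Z_\pm'=\pm Z_\pm+O(\theta^2)(|Z_+|+|Z_-|),\qquad Z_\pm(\tc)=1.
\]
Gronwall's inequality gives $|Z_\pm|\le C\theta/\tc$. Integrating once more,
\[
\tc Z_+=\theta+O(\theta^3),\qquad\tc Z_-=\tc^2/\theta+O(\theta^3).
\]
Thus, along subsequences, $\tc w_1$ converges in $C^1_{\rm loc}(0,\frac\pi2]$ to a solution $\bar w$ of \eqref{m1} for the uniform flow. It satisfies $\bar w=\frac\theta2+O(\theta^3)$, and $\bar w'$ is bounded. The function $\sin\theta$ solves the same equation, and a nonzero Wronskian of two solutions is unbounded as $\theta\to0$. Hence $\bar w=\frac12\sin\theta$.

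The right side of \eqref{exact} therefore tends to $\frac12(2+t_1)-2(1-t_1)(1-M_1^2)$, which is negative by \eqref{cond}.
\end{proof}

\section{A Priori Estimates for Thin Shock Layers}

In this section, $C$ and the constants in $O(\cdot)$ depend only on $\gamma$. We fix $\kappa=\kappa(\gamma)$ small enough for the finitely many smallness conditions below. No symmetry is assumed in Sections 5.1 and 5.3.

For a thin solution, $f=\sin(\delta-h)$ on $S$. Hence
\begin{equation}\label{fthin}
f=\sin(\delta-h)+O(h\max|\nabla f|)\qquad\text{in }\Omega.
\end{equation}
It follows that $q=O(\kappa)$, $\rho=1+O(q^2)$, $C^{-1}\le c\le C$, $a\ge\frac12I$, and $\psi_\theta=-1+O(\kappa)$. On $S$,
\begin{equation}\label{onS}
h'=\frac{f_\ph}{\psi_\theta},\qquad f_\tau=-\theta_\tau\sin\theta,\qquad f_\nu=O(\ep),\qquad d=1+O(\kappa).
\end{equation}
We also have, on $S$,
\[
\partial_\nu\cos\theta=-\frac{\sin^2s}{\sqrt{\sin^2s+s'^2}},\qquad q^2=1-(\partial_\nu\cos\theta)^2+f_\nu^2.
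\]
By the implicit function theorem, \eqref{RH} therefore determines $f_\nu$, $\rho$, and $\psi_\theta$ on $S$ as smooth functions of $(s,s')$, with bounds uniform in $\ep$.

The weak form of \eqref{pde}, \eqref{slip}, and \eqref{RH} is
\begin{equation}\label{weak}
\int_\Omega\rho\,(\nabla f\cdot\nabla\chi-2f\chi)=-\ep\int_\T\chi|_S\,\sin^2s\dd\ph,\qquad\chi\in C^\infty(\overline\Omega).
\end{equation}
Integrals over $\Omega$ are taken with respect to the area element $\sin\theta\dd z\dd\ph$.

\subsection{Bounds for the gradient and the thickness}

\begin{proposition}\label{apriori}
Every thin solution satisfies
\[
\ep\le8\delta^2,\qquad\frac\ep2\le h\le C\delta,\qquad|f|+|\nabla f|+|h'|\le C\delta.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Mass balance.} By \eqref{fthin},
\[
\rho f\sin\theta=\delta-h+O(\kappa)(\delta+h)\le2\delta-\tfrac12h.
\]
Taking $\chi=1$ in \eqref{weak} and using $\sin^2s\ge\frac12$, we get
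\[
\pi\ep\le2\int_\T h\Big(2\delta-\frac h2\Big)\dd\ph.
\]
The integrand is at most $2\delta^2$, and the integral is positive. Hence
\begin{equation}\label{L2}
\ep\le8\delta^2,\qquad\int_\T h^2\dd\ph\le C\delta^2.
\end{equation}

\emph{Step 2: The gradient.} Put $R=\delta+\max h$ and $Q=\max|\nabla f|$. Note that $|f|\le2R$ and $|\cot\theta|\le2R$ in $\Omega$. We claim that $Q<KR$ for a large constant $K=K(\gamma)$. Suppose not, and consider
\[
P=\tfrac12q^2-kf+\ell z,\qquad k=KR\le Q,\qquad\ell=2\delta Q^2\le\frac{2kQ^2}K.
\]
The oscillation of $P-\frac12|\nabla f|^2$ is at most $2R^2+4kR+2\delta RQ^2\le\frac14Q^2$. At a maximum point of $P$ in $\overline\Omega$, we therefore have
\begin{equation}\label{big}
|\nabla f|^2\ge\tfrac12Q^2.
\end{equation}
We exclude each possible position of this point, using
\[
\nabla P=A\nabla f-k\nabla f+\ell e_\theta.
\]

\emph{The cone.} There $\nabla f$ is parallel to $e_\ph$, and $A(e_\theta,\nabla f)=-\cot\tc\,|\nabla f|^2$. Hence $P_\theta\ge(2\delta-\tan\delta)Q^2>0$, which is impossible at a maximum.

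\emph{The interior.} The tensor $\nabla A$ is totally symmetric on the unit sphere. Differentiating $a:A=0$ along $\nabla f$, we obtain
\begin{align*}
a:\nabla^2\big(\tfrac12q^2\big)
&=a:A^2+\frac{2|A\nabla f|^2}{c^2}+\frac{(\gamma-1)A(\nabla f,\nabla f)^2}{c^4}-\frac{2fA(\nabla f,\nabla f)}{c^2}\\
&\ge\tfrac14|A|^2-CR^2.
\end{align*}
At a critical point of $P$, \eqref{big} gives $|A|\ge k-\ell/|\nabla f|\ge k/2$. Since $a:\nabla^2f=-f\tr a$ and $\nabla^2z=\cot\theta\,e_\ph\otimes e_\ph$, it follows that
\[
a:\nabla^2P\ge\Big(\frac{K^2}{16}-CK\Big)R^2>0
\]
for large $K$. This is again impossible.

\emph{The shock.} By \eqref{L2}, $\ep\le8Q^2/K^2$. So \eqref{onS} and \eqref{big} give $f_\tau^2\ge Q^2/4$. Since $\partial_\tau u=A\tau$, differentiation of $G(u)=0$ along $S$ gives $G_u\cdot A\tau=0$. By \eqref{Gu}, this means
\begin{equation}\label{polar}
A_{\tau\nu}=-\omega f_\tau A_{\tau\tau},\qquad
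\omega=\frac{\rho-\ep-\rho df_\nu/c^2}{\rho d(1-f_\nu^2/c^2)}=1+O(\kappa).
\end{equation}
After division by $f_\tau$, the equation $P_\tau=0$ becomes
\[
(1-\omega f_\nu)A_{\tau\tau}=k+\frac\ell{\sin\theta}.
\]
Thus $k/2\le A_{\tau\tau}\le2k$, and then $|A_{\nu\nu}|\le Ck$ by \eqref{nondiv} and \eqref{polar}. Consequently,
\begin{align*}
P_\nu&=f_\tau A_{\tau\nu}+f_\nu(A_{\nu\nu}-k)+\ell\theta_\nu\\
&\le-\frac{kQ^2}{16}+Ck\ep+\ell
\le kQ^2\Big(-\frac1{16}+\frac C{K^2}+\frac2K\Big)<0.
\end{align*}
At a maximum we must have $P_\nu\ge0$. The claim follows.

\emph{Step 3: The upper bound for $h$.} By Step 2 and \eqref{onS}, $|h'|\le C(\delta+\max h)$. If $\max h\ge\delta$, then $h\ge\frac12\max h$ on an interval of length $C^{-1}$, and \eqref{L2} gives $\max h\le C\delta$. Hence $R\le C\delta$ in all cases, which proves the upper bounds.

\emph{Step 4: The lower bound for $h$.} The function $V=f+\frac12z^2$ satisfies $a:\nabla^2V\ge\frac12-C\kappa>0$, and $V_\theta=0$ on the cone. By the maximum principle and Hopf's lemma, its maximum is attained on $S$. There $V=\sin(\delta-h)+\frac12h^2$ is a decreasing function of $h$, so the maximum is attained where $h$ is least. At that point $\nu=e_\theta$, and
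\[
0\le V_\theta=\min h-\frac{\ep\sin s}\rho\le\min h-\frac\ep2.\qedhere
\]
\end{proof}

\subsection{Compactness}
From now on, $\delta_0\le\kappa$ is so small that $C\delta_0\le\kappa/2$ for the constant in Proposition \ref{apriori}. For $\delta\le\delta_0$, the bounds on $h$ and $\nabla f$ in \eqref{thin} are then strict for every thin solution.

\begin{lemma}\label{compact}
For fixed $\ep\le\kappa$, the set of thin solutions $(H,\tc)$ of Problem {\rm II} with $\delta\le\delta_0$ is compact in $\cX\times\R$.
\end{lemma}

\begin{proof}
We use the following standard fact. Let $H$ solve
\[
a^{ij}(y,H,DH)D_{ij}H+a^0(y,H,DH)=0\ \text{ in }\mathcal D,\qquad
H_y=a^1(y,H,H_\ph)\ \text{ on }\partial\mathcal D,
\]
with smooth coefficients and with $(a^{ij})$ uniformly elliptic. Then a bound for $H$ in $C^1(\mathcal D)$ implies a bound in every $C^k(\mathcal D)$. This is the H\"older gradient estimate for nonlinear oblique problems, followed by Schauder theory; see Lieberman--Trudinger \cite{LT} and Lieberman \cite{Lie}.

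Since $\psi_\theta=-1+O(\kappa)$, we have $h/2\le H\le2h$, so $H\ge\ep/4$. By \eqref{DH} and Proposition \ref{apriori}, the values of $(\tc,y,H,DH)$ lie in a compact set on which the equation is smooth and elliptic. The boundary conditions have the required form. On $y=0$ the condition is $H_y=(1-\sin\tc)H$. On $y=1$ it is $H_y=-(1+1/\psi_\theta)H$, where $\psi_\theta$ is a smooth function of $(s,s')$. After modifying the coefficients away from this compact set, we obtain a bound in $C^3(\mathcal D)$. A limit of such solutions is again a thin solution.
\end{proof}

\subsection{The azimuthal derivative}
Set
\[
\zeta:=f_\ph,\qquad n:=\|h'\|_{L^2(\T)}.
\]
By \eqref{onS} and Proposition \ref{apriori},
\begin{equation}\label{zetaS}
\zeta|_S=\psi_\theta h'=-(1+O(\delta))\,h'.
\end{equation}

\begin{lemma}\label{energy}
If $\delta$ is small, then every thin solution satisfies
\begin{equation}\label{H1}
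\int_\Omega\big(|\nabla\zeta|^2+\zeta^2\big)\le C\delta n^2.
\end{equation}
In particular, it is axisymmetric if $s$ is constant. Moreover, for $\chi\in C^\infty(\T)$,
\begin{equation}\label{linweak}
\Big|\int_\T h'\big(h\chi''+(4h-2\delta)\chi\big)\dd\ph\Big|\le C(n^2+\delta^2n)\|\chi\|_{C^2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Differentiation of \eqref{weak}.} Let $I(\chi)$ be the integrand on the left of \eqref{weak}. Then $\partial_\ph I(\chi)=I(\chi_\ph)+\dot I(\chi)$, where
\[
\dot I(\chi)=\rho\,(\nabla\zeta\cdot\nabla\chi-2\zeta\chi)
-\frac\rho{c^2}(f\zeta+\nabla f\cdot\nabla\zeta)(\nabla f\cdot\nabla\chi-2f\chi).
\]
Integrating over $\Omega$ and applying \eqref{weak} to $\chi_\ph$, we get
\[
\int_\Omega\dot I(\chi)=\int_\T\big(\ep\chi_\ph\sin^2s-I(\chi)\,s'\sin s\big)\big|_S\dd\ph.
\]
On $S$ we have $\rho\nabla f=\ep\nabla\cos\theta+(\rho-\ep)f_\tau\tau$, and hence
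\[
I(\chi)=-\ep(\chi_\theta\sin s+2\chi\cos s)+(\rho-\ep)(f_\tau\chi_\tau-2\chi\cos s).
\]
Write $\bar\chi(\ph)=\chi(s(\ph),\ph)$. The terms without the factor $\rho-\ep$ add up to $\ep(\bar\chi\sin^2s)'$, whose integral vanishes. Therefore
\begin{equation}\label{dweak}
\int_\Omega\dot I(\chi)=\int_\T(\rho-\ep)\Big(\frac{s'^2\sin^2s}{\sin^2s+s'^2}\,\bar\chi'+2s'\sin s\cos s\,\bar\chi\Big)\dd\ph.
\end{equation}

\emph{Step 2: Proof of \eqref{H1}.} Take $\chi=\zeta$. The first term on the right of \eqref{dweak} has the form $\int U(s,s')\,(Z(s,s'))'\dd\ph$. Here $U(s,p)$ is a smooth multiple of $p^2$, and $Z(s,p)$ is a smooth multiple of $p$. With $\Gamma(s,p)=\int_0^pUZ_p\dd p$, this term equals
\[
\int_\T(UZ_s-\Gamma_s)\,s'\dd\ph=O\Big(\int_\T s'^4\dd\ph\Big)=O(\delta^2n^2).
\]
The second term is $O(\delta n^2)$, because $\cos s=O(\delta)$. On the left, $\dot I(\zeta)\ge\frac12|\nabla\zeta|^2-C\zeta^2$. Finally, integration in $z$ from $S$, together with \eqref{zetaS}, gives
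\[
\int_\Omega\zeta^2\le C\delta n^2+C\delta^2\int_\Omega|\nabla\zeta|^2.
\]
These estimates imply \eqref{H1} for small $\delta$.

\emph{Step 3: Proof of \eqref{linweak}.} Take $\chi=\chi(\ph)$ with $\|\chi\|_{C^2}\le1$. By \eqref{H1}, $\int_\Omega(|\zeta|+|\nabla\zeta|)\le C\delta n$. The left side of \eqref{dweak} is therefore
\[
\int_\T\!\int_0^h(\zeta_\ph\chi'-2\zeta\chi)\dd z\dd\ph+O(\delta^3n)
=-\int_\T\!\int_0^h\zeta\,(\chi''+2\chi)\dd z\dd\ph+O(n^2+\delta^3n).
\]
Replacing $\zeta$ by $-h'$ causes an error $O(\delta^2n)$, by \eqref{zetaS} and the bound for $\int_\Omega|\nabla\zeta|$. The right side of \eqref{dweak} is $2\int_\T(\delta-h)h'\chi\dd\ph+O(n^2+\delta^3n)$. This proves \eqref{linweak}.
\end{proof}

\section{Proof of Main Theorem I: Existence of Non-Axisymmetric Flows}

We first compute the contribution of the axisymmetric solutions to the degree.

\begin{lemma}\label{index}
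Let \eqref{window} hold with $\delta_0=\delta_0(\gamma,\lambda_0)$ small. Then there is at least one thin axisymmetric solution. At each such solution, $\cF_H$ is invertible, and the problem $\cF_H\eta=kE\eta$ in $\cX$ has either zero or two positive eigenvalues $k$, counted with algebraic multiplicity.
\end{lemma}

\begin{proof}
\emph{Step 1: Existence.} For an axisymmetric flow with shock angle $\beta$, integration of \eqref{pde} gives
\begin{equation}\label{flux}
2\int_{\tc}^\beta\rho f\sin\theta\dd\theta=\ep\sin^2\beta.
\end{equation}
Consider the Taylor--Maccoll flows with $\sqrt{\ep/2}\le\cos\beta\le\sin\delta$. Their downstream states have $f'(\beta)=O(\ep)$ and $\rho(\beta)=1+O(\delta^2)$. By Lemma \ref{TM} and \eqref{flux},
\[
\cos\beta<\cos\tc(\beta)\le\cos\beta+\frac{\ep}{2\rho(\beta)\cos\beta}.
\]
For $\cos\beta=\sqrt{\ep/2}$, the right side is $\sqrt{2\ep}\,(1+O(\delta^2))<\sin\delta$. For $\cos\beta=\sin\delta$, we have $\cos\tc(\beta)>\sin\delta$. Hence $\tc(\beta)=\frac\pi2-\delta$ for some intermediate $\beta$. This flow has $h<\delta$ and $|f'|\le C\ep$, so it is thin.

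\emph{Step 2: The thickness.} Let $f$ be any thin axisymmetric solution, with shock angle $\beta$. By \eqref{pde} and \eqref{slip}, $|f'|\le Ch\max|f|$. Since $h\le C\delta$, it follows that $f=(1+O(\delta^2))\cos\beta$. Then \eqref{flux} shows that $\cos\beta>0$. Thus $f>0$, and $f'<0$ on $(\tc,\beta]$, so $f$ is a Taylor--Maccoll flow.

With $x=h/\delta\in(0,1)$, \eqref{flux} becomes
\[
x(1-x)=\frac{\ep}{2\delta^2}\,(1+O(\delta^2))\le\frac{1+O(\delta^2)}{2\lambda_0^2}.
\]
Since $1/(2\lambda_0^2)<\frac29$, there is $x_0=x_0(\lambda_0)>\frac23$ such that either $x\le\frac13$ or $x\ge x_0$.

\emph{Step 3: The signs of $D_m$.} For $m=0,1$, system \eqref{system} gives $w_m=1+O(\delta^2)$ and $j_m=(m^2-2)z+O(\delta^3)$. As $\cot\beta=\delta-h+O(\delta^3)$, we obtain
\[
D_0=(2-4x)\delta+O(\delta^3),\qquad D_1=(2-3x)\delta+O(\delta^3).
\]
Both are positive if $x\le\frac13$, and both are negative if $x\ge x_0$. For $m\ge2$, Lemma \ref{pos} gives $D_m>0$. All the functions $w_m$ are positive on $[\tc,\beta]$.

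\emph{Step 4: The eigenvalues.} By \eqref{good} and \eqref{lin}, the eigenvalue problem is
\[
\cL w=k\Lambda^{-1}w,\qquad w_\theta|_{\theta=\tc}=0,\qquad\cB w=0.
\]
After multiplication by a positive function of $\theta$, it is self-adjoint. Hence algebraic and geometric multiplicities agree. On even functions it splits into one Sturm--Liouville problem for each mode $\cos m\ph$. Since $w_m$ has no zero, Sturm's oscillation theorem shows that the $m$-th problem has no eigenvalue $k\ge0$ if $D_m>0$. If $D_m<0$, it has exactly one, and this eigenvalue is positive. The lemma now follows from Step 3.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(i)}]
Fix $\ep$ and $\delta=\delta_1$ satisfying \eqref{window}. Let $\delta$ vary over $[\sqrt\ep/3,\delta_1]$, and restrict $\cF$ to the open set where $\max h<\kappa$ and $\max|\nabla f|<\kappa$. The zero set is compact by Lemma \ref{compact}. It has no point with $\delta=\sqrt\ep/3$, since thin solutions satisfy $\ep\le8\delta^2$.

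Suppose that all zeros with $\delta=\delta_1$ are axisymmetric. By Lemmas \ref{fred} and \ref{index}, Theorem \ref{degree} in the Appendix applies, and the sum of their indices is zero. But Lemma \ref{index} shows that there is at least one such zero and that each has index $+1$. This is a contradiction.

Hence there is a non-axisymmetric thin solution. By Lemma \ref{energy}, its shock function $s$ is not constant.
\end{proof}

\section{Proof of Main Theorem II: The Threshold and the Limiting Shape}

Let $(f_i,s_i)$ be as in Theorem \ref{main}(ii), rotated so that $h_i$ attains its maximum at $\ph=0$. By Proposition \ref{apriori}, $\lambda>0$, and $h_i/\delta_i$ is bounded in $C^1(\T)$. Let $X\ge0$ be the uniform limit of a subsequence. It suffices to show that $\lambda\ge\frac32$ and that $X$ is given by \eqref{shape}. We drop the index $i$.

\subsection{The limit equation}
By \eqref{fthin}, $f=\cos s+O(\delta^2)$. Moreover,
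\[
\int_0^hf_\ph\dd z=h\,(\cos s)'+\frac{\mathrm d}{\mathrm d\ph}\int_0^h(f-\cos s)\dd z,
\]
and the last integral is $O(\delta^3)$. Taking $\chi=\chi(\ph)$ in \eqref{weak} and integrating by parts, we find
\[
\int_\T\Big(\frac{h^2}2\chi''-2h(\delta-h)\chi+\ep\chi\Big)\dd\ph=O(\delta^3)\|\chi\|_{C^2}.
\]
Hence $X^2\in C^2(\T)$ and $(\frac12X^2)''=2X(1-X)-\lambda^{-2}$. At a zero of $X$, the function $X^2$ would have a minimum with negative second derivative. Thus $X>0$, and $X$ is a smooth solution of \eqref{ode}.

\subsection{Nonconstant limits}
Suppose that $X$ is not constant. Equation \eqref{ode} has the first integral
\begin{equation}\label{first}
X'^2+\Big(X-\frac23\Big)^2=\frac49-\frac1{\lambda^2}-\frac{C_0}{X^2},
\end{equation}
and therefore
\begin{equation}\label{second}
X''+X=\frac23+\frac{C_0}{X^3}.
\end{equation}
The function $Z=XX'$ solves $Z''+(4-2/X)Z=0$. By Sturm's comparison theorem, consecutive critical points of $X$ are more than $\frac\pi2$ apart. Since $X$ is symmetric about each critical point, its least period exceeds $\pi$, and so equals $2\pi$. Thus $X$ is even and strictly decreasing on $(0,\pi)$.

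We now use an obstruction of Kazdan--Warner type \cite{KW}. Multiplying \eqref{second} by $\cos\ph$ and integrating, we get
\[
0=C_0\int_\T X^{-3}\cos\ph\dd\ph=3C_0\int_\T X^{-4}X'\sin\ph\dd\ph.
\]
The last integral is negative, so $C_0=0$. Then \eqref{first} and \eqref{second} give $\lambda>\frac32$ and \eqref{shape}.

\subsection{Constant limits}
Suppose that $X$ is constant. Since the solutions are not axisymmetric, $n>0$ by Lemma \ref{energy}. Let $\tilde\zeta(\ph)$ be the mean of $\zeta$ over $0<z<X\delta/2$, an interval that lies in $(0,h)$ for large $i$. By \eqref{zetaS} and \eqref{H1},
\[
\|\tilde\zeta\|_{H^1(\T)}\le C_Xn,\qquad\|\tilde\zeta+h'\|_{L^2(\T)}\le C\delta n.
\]
Along a subsequence, $h'/n$ therefore converges strongly in $L^2(\T)$ to a function $\xi$ with norm $1$ and mean $0$. Since $h'/\delta=(n/\delta)(h'/n)$ converges weakly to $X'=0$, we must have $n/\delta\to0$.

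Dividing \eqref{linweak} by $\delta n$ and passing to the limit, we obtain
\[
X\xi''+(4X-2)\xi=0.
\]
Hence $4X-2=m^2X$ for some integer $m\ge1$. This forces $m=1$ and $X=\frac23$. Then $\lambda=\frac32$ by \eqref{ode}, and \eqref{shape} holds again. The proof of Theorem \ref{main} is complete.\qed

\section{Proof of Theorem \ref{bif}: Bifurcation at Finite Mach Number}

By Lemmas \ref{Mstar} and \ref{pos}, $D_1$ is defined and positive at $\beta=\frac\pi4$. By Proposition \ref{neg}, it is negative near $\frac\pi2$. Being analytic, it changes sign at an isolated zero $\beta_*\in(\frac\pi4,\frac\pi2)$.

We prescribe the mean shock angle and let the cone angle vary, which removes any degeneracy of the axisymmetric mode. For $(\alpha,\beta)$ near $(0,\beta_*)$, consider the following system for $(H,\tc,\sigma)\in\cX\times\R^2$:
\begin{equation}\label{border}
\begin{gathered}
\cF(H,\tc)=(0,0,\sigma\cos\ph),\\
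\frac1{2\pi}\int_\T s\dd\ph=\beta,\qquad\frac1\pi\int_\T f(\tc,\ph)\cos\ph\dd\ph=\alpha.
\end{gathered}
\end{equation}
For $\alpha=0$, it is solved by the Taylor--Maccoll flow with shock angle $\beta$ and by $\sigma=0$.

By Lemma \ref{fred}, the linearization of \eqref{border} at this solution is Fredholm of index zero. Let $(\eta,\dot\theta_c,\dot\sigma)$ lie in its kernel, and expand the function \eqref{good} as $w=\sum_{m\ge0}\hat w_m(\theta)\cos m\ph$. We apply \eqref{lin} to each mode.

For $m=0$, the constraint on $s$ gives $\hat w_0(\beta)=0$, and then $\cB\hat w_0=0$ gives $\hat w_0'(\beta)=0$. Hence $\hat w_0=0$. Since $f''(\tc)\ne0$, also $\dot\theta_c=0$.

For $m=1$, we have $\hat w_1(\tc)=\hat w_1'(\tc)=0$. Hence $\hat w_1=0$ and $\dot\sigma=0$.

For $m\ge2$, $\hat w_m$ is a multiple of $w_m$, and it vanishes because $D_m>0$.

The implicit function theorem now gives a smooth solution $(H,\tc,\sigma)(\alpha,\beta)$ of \eqref{border}. Its derivative with respect to $\alpha$ at $\alpha=0$ corresponds to
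\[
w=w_1\cos\ph,\qquad\dot\theta_c=0,\qquad\dot\sigma=\rho d\,D_1(\beta).
\]
Thus $\sigma=\alpha\,\sigma_1(\alpha,\beta)$, where $\sigma_1$ is continuous and $\sigma_1(0,\cdot)$ changes sign at its isolated zero $\beta_*$. By the intermediate value theorem, for each small $\alpha$ there is a zero $\beta^\alpha$ of $\sigma_1(\alpha,\cdot)$, with $\beta^\alpha\to\beta_*$ as $\alpha\to0$. The corresponding pair $(H^\alpha,\tc^\alpha)$ solves Problem II.

Let $p$ denote the pressure, so that $\mathrm dp=-\frac12\rho\,\mathrm d(q^2)$. With the coefficients evaluated on the Taylor--Maccoll flow of shock angle $\beta^\alpha$, we have
\begin{align*}
s^\alpha(\ph)&=\beta^\alpha-\alpha\,\frac{w_1(\beta^\alpha)}d\cos\ph+O(\alpha^2),\\
\int_\T p(\tc^\alpha,\ph)\cos\ph\dd\ph&=-\pi\alpha\,(\rho f)(\tc)+O(\alpha^2).
\end{align*}
Here $w_1(\beta_*)\ne0$, since otherwise $D_1(\beta_*)=0$ would give $w_1\equiv0$. Also $(\rho f)(\tc)>0$. For small $\alpha\ne0$, therefore, $s^\alpha$ is not constant and the lateral force is not zero.\qed

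\appendix
\section{A Degree Formula}

Integer-valued degrees are available for Fredholm maps (Fitzpatrick--Pejsachowicz--Rabier \cite{FPR}) and for nonlinear oblique problems (Li--Liu--Nguyen \cite{LLN}). We need the index formula in a space of even functions, so we derive it directly from the Leray--Schauder degree.

\begin{theorem}\label{degree}
Let $E:\cX\to\cY$ be a compact injective linear map between Banach spaces. Let $F(H,\delta)$ be a $C^1$ map from an open subset of $\cX\times\R$ to $\cY$, and let $\mathcal Z$ be the set of its zeros with $\delta_-\le\delta\le\delta_+$. Assume that:
\begin{enumerate}
\item[(a)] $\mathcal Z$ is compact and has no point with $\delta=\delta_-$;
\item[(b)] for some $K>0$, $F_H-kE$ is an isomorphism on $\mathcal Z$ for all $k\ge K$;
\item[(c)] $F_H$ is an isomorphism at each zero with $\delta=\delta_+$.
\end{enumerate}
Then
\[
\sum_{F(H,\delta_+)=0}(-1)^{\iota(H)}=0,
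\]
where $\iota(H)$ is the number of positive eigenvalues $k$ of $F_H\eta=kE\eta$, counted with algebraic multiplicity. We call $(-1)^{\iota(H)}$ the index of $H$.
\end{theorem}

\begin{proof}
Set $\Psi(H,\delta)=(F(H,\delta)-KEH,\delta)$. By (b), $\Psi$ is a local diffeomorphism near each point of $\mathcal Z$. On $\mathcal Z$ it equals $(-KEH,\delta)$, so it is injective there. Since $\mathcal Z$ is compact, $\Psi$ is a diffeomorphism on a bounded neighborhood of $\mathcal Z$. Write its inverse as $(\mathcal H(Y,\delta),\delta)$.

In the variable $Y$, the equation $F=0$ reads
\[
Y+KE\,\mathcal H(Y,\delta)=0.
\]
The left side is a compact perturbation of the identity. Choose a bounded open neighborhood of $\Psi(\mathcal Z)$ whose closure lies in the domain of $\mathcal H$. By the general homotopy invariance of the Leray--Schauder degree \cite[Chapter 2]{De}, the degree on its slices is independent of $\delta\in[\delta_-,\delta_+]$. By (a), this degree is zero.

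At a zero with $\delta=\delta_+$, the derivative with respect to $Y$ is $I-T$, where $T=-KE(F_H-KE)^{-1}$. It is invertible by (c). The local degree is $(-1)^\iota$, where $\iota$ is the total algebraic multiplicity of the eigenvalues of $T$ in $(1,\infty)$. These eigenvalues are the numbers $K/(K-k)$, where $k\in(0,K)$ is an eigenvalue of $F_H\eta=kE\eta$. By (b), there is no eigenvalue $k\ge K$, so $\iota=\iota(H)$. Adding the local degrees proves the formula.
\end{proof}

\end{document}
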